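\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Varieties with maximal $a$-number]
{Varieties with maximal $a$-number are neither rigid nor bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every characteristic $p>0$ and every dimension $n\geq 2$ we construct
minimal varieties with $a$-number $n$ whose geometric genus and number of
moduli are arbitrarily large. This answers a question of van der Geer and
Katsura. For odd $p$ we calculate the crystalline periods of our surfaces and
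show that these too have arbitrarily many moduli.
\end{abstract}

\maketitle

\section{Introduction}

The de Rham cohomology of a smooth projective variety in characteristic $p$
carries the Hodge filtration and the conjugate filtration. For an ordinary
variety the two are as far apart as possible, and at the other extreme they
coincide. Van der Geer and Katsura \cite{G-K1} measure the passage from one
extreme to the other by the $a$-number $a(X)$, an integer between $0$ and
$\dim(X)$. It equals $\dim(X)$ when Frobenius maps the middle de Rham
cohomology into the space of regular forms of top degree.

In the classical cases this is a very restrictive condition. An abelian
variety with maximal $a$-number is a product of supersingular elliptic curves
(Oort \cite{O}). In odd characteristic there is exactly one K3 surface with
$a=2$ (Ogus \cite{Og1}). A curve with $a=1$, that is, with vanishing
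Hasse-Witt map, has genus at most $p(p-1)/2$ (Ekedahl \cite{E}), and there are
only finitely many such curves for a given $p$. Van der Geer and Katsura asked
for a geometric interpretation of the $a$-number, and whether a variety with
$a(X)=\dim(X)$ is always rigid, in the sense that it cannot be deformed with
constant $a$-number \cite[Question 4.2]{G-K1}. They returned to the invariant
in \cite{G-K2}, where it is calculated for Fermat surfaces. The question on
rigidity should be read for minimal varieties with $p_g>0$: one can always
blow up a moving point, and for $p_g=0$ the condition is empty.

We show that rigidity and Ekedahl's bound both fail in every characteristic
and in every dimension $n\geq 2$. For every odd $p$ and every $\ell\geq 2$ we
construct a family of minimal surfaces with
$$
a(X)=2,\qquad p_g(X)=\ell\,\frac{(p-1)^2}{4},\qquad
\hbox{depending on}\quad \ell\,\frac{3p-5}{2}-3\quad\hbox{parameters},
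$$
in which each isomorphism class of the $F$-crystal $H^2_{\rm cris}(X/W)$
occurs only finitely often (Theorems \ref{odd} and \ref{moduli}). So even the
crystalline cohomology moves, although the two filtrations coincide throughout
the family. These surfaces are of general type for $p\geq 5$ and have Kodaira
dimension $1$ for $p=3$. For $p=2$ we obtain surfaces of Kodaira dimension $1$
with $a=2$, any given $p_g\geq 2$, and $2p_g-2$ moduli (Theorem \ref{two}); in
that case we make no assertion about variation of the crystals. Products give
the result in higher dimension (Theorem \ref{higher}).

We begin by interpreting the condition $a(X)=2$. For a surface without
crystalline torsion it says that the second cohomology is supersingular with
Artin invariant $p_g$, the least value possible. After two lemmas on
differential forms we construct double covers of $\PP^1\times\PP^1$ that
attain this value, and we calculate their periods by residues. We then treat
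characteristic $2$ and higher dimensions. The last section compares the
outcome with the results of Ogus on K3 surfaces and Calabi-Yau varieties.

\section{The Two Filtrations on a Surface}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $W$ be
its ring of Witt vectors and $\sigma$ the Frobenius of $W$. Let $X$ be a
smooth projective variety of dimension $n$ over $k$ whose Hodge-to-de Rham
spectral sequence degenerates at $E_1$. On $H^n_{\rm dR}(X)$ we write
$F^0\supset\ldots\supset F^n$ for the Hodge filtration and
$G_0\subset\ldots\subset G_n$ for the conjugate filtration, so that
$\dim G_i=\dim F^{n-i}$. The absolute Frobenius acts through
$F^0/F^1=H^n(X,O_X)$ and has image $G_0$. The $a$-number is
$$
a(X)=\max\{\,j\leq n : G_0\subseteq F^j\,\}.
$$

We say that a smooth projective surface is of {\sl Mazur-Ogus type} if its
Hodge-to-de Rham spectral sequence degenerates at $E_1$ and its crystalline
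cohomology is torsion-free.

\begin{lemma}\label{MO}
A smooth projective surface with $H^0(X,\Omega^1_X)=H^1(X,O_X)=0$ is of
Mazur-Ogus type and has $b_2=12\chi(O_X)-K_X^2-2$.
\end{lemma}

\begin{proof}
By Serre duality $H^j(X,\Omega^i_X)=0$ whenever $i+j$ is odd. So the spectral
sequence degenerates and $H^1_{\rm dR}=H^3_{\rm dR}=0$. The exact sequences
$$
0\to H^i_{\rm cris}/p\to H^i_{\rm dR}\to H^{i+1}_{\rm cris}[p]\to 0
$$
for $i=1,3$ show that there is no torsion. The formula for $b_2$ is Noether's
formula.
\end{proof}

Let $X$ be a surface of Mazur-Ogus type and put $H=H^2_{\rm cris}(X/W)$. Then
$H/pH=H^2_{\rm dR}(X)$, the cup product on $H$ is a perfect pairing, and the
Frobenius $\varphi$ satisfies
\begin{equation}\label{pairing}
\langle\varphi x,\varphi y\rangle=p^2\sigma\langle x,y\rangle .
\end{equation}
We set
$$
M=\varphi^{-1}(pH),\qquad M'=p^{-1}\varphi(M).
$$
The theorem of Mazur and Ogus \cite[Theorem 8.26]{B-O} says that the images of
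$M$ and $M'$ in $H/pH$ are $F^1$ and $G_1$.

\begin{lemma}\label{lattices}
The module $H/M$ has length $p_g$, and $a(X)=2$ if and only if $M=M'$. In that
case $G_0=F^2$ and $G_1=F^1$.
\end{lemma}

\begin{proof}
Clearly $pH\subset M$. By (\ref{pairing}) the dual of $\varphi(H)$ is
$p^{-2}\varphi(H)$. Hence $p^2H\subset\varphi(H)$, which gives $pH\subset M'$.
So $M$ and $M'$ are the full inverse images of $F^1$ and $G_1$. By
(\ref{pairing}) again $\langle\varphi(H),M'\rangle\subset pW$, and comparing
dimensions we find $G_1=G_0^{\perp}$. Since $F^1=(F^2)^{\perp}$, the
conditions $G_0=F^2$, $G_1=F^1$ and $M=M'$ are equivalent.
\end{proof}

\section{The $a$-number and the Artin Invariant}

We keep the notation and consider the $\ZZ_p$-module of Tate classes
$$
T=\{\,x\in H:\varphi x=px\,\}.
$$
It contains the classes of divisors, and $T\otimes W\to H$ is injective. If
$T$ has rank $b_2$ we call $H$ {\sl supersingular}. The discriminant of $T$
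then has valuation $2\sigma_0$, where $\sigma_0$ is the length of
$H/(T\otimes W)$. This number is the {\sl Artin invariant}, cf.\ \cite{A1}.

In the next theorem the inequality is known, cf.\ \cite[\S 5]{L}, and the case
of K3 surfaces is due to Ogus \cite{Og1}.

\begin{theorem}\label{criterion}
Let $X$ be a surface of Mazur-Ogus type. If $H$ is supersingular then
$\sigma_0\geq p_g$. We have $a(X)=2$ if and only if $H$ is supersingular and
$\sigma_0=p_g$.
\end{theorem}

\begin{proof}
We have $T\otimes W\subseteq M$. This gives the inequality, and it shows that
the last condition of the theorem means $T\otimes W=M$. If this holds, then
$M'=M$. Conversely, if $M'=M$, then $p^{-1}\varphi$ is a $\sigma$-linear
bijection of $M$. As $k$ is algebraically closed, $M$ has a basis of fixed
vectors, so $M=T\otimes W$. Now apply Lemma \ref{lattices}.
\end{proof}

\begin{corollary}\label{test}
Let $X$ be a smooth projective surface with $H^0(X,\Omega^1_X)=H^1(X,O_X)=0$.
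Suppose that its N\'eron-Severi group contains a lattice $N$ of rank $b_2$
whose discriminant has $p$-adic valuation $2p_g$. Then $a(X)=2$ and
$T=N\otimes\ZZ_p$.
\end{corollary}

\begin{proof}
By Lemma \ref{MO} the theorem applies. The lattice $N\otimes\ZZ_p$ has finite
index in $T$, say $p^e$, and $p_g=\sigma_0+e$. Since $\sigma_0\geq p_g$ we get
$e=0$.
\end{proof}

The following is a variant of the characteristic subspace of \cite{Og1}.

\begin{definition}
Let $X$ be a surface of Mazur-Ogus type with $a(X)=2$. Its {\sl period} is
$$
P(X)=\ker\bigl(T\otimes_{\ZZ_p}k\to H^2_{\rm dR}(X)\bigr).
$$
\end{definition}

Since $T\otimes W=M$ we have $P(X)=pH/pM$, so $\dim P(X)=p_g$. The pair
$(T/pT,P(X))$ depends only on the $F$-crystal $(H,\varphi)$.

\section{Differential Forms}

In this section $X$ is any smooth projective surface. A form is called regular
along a curve if it is regular at the generic point of that curve.

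\begin{lemma}\label{wedge}
Let $\theta\in H^0(X,\Omega_X^1)$, let $E\subset X$ be a smooth rational curve
and let $\xi$ be a non-zero rational function. Then $\theta\wedge d\xi/\xi$ is
regular along $E$.
\end{lemma}

\begin{proof}
Take local coordinates $\epsilon,\eta$ at a general point of $E$, with $E$
given by $\epsilon=0$. The pull-back of $\theta$ to $E\cong\PP^1$ vanishes, so
$\theta=\alpha\,d\epsilon+\epsilon\beta\,d\eta$ with $\alpha,\beta$ regular.
The form $d\xi/\xi$ is the sum of a regular form and a multiple of
$d\epsilon/\epsilon$.
\end{proof}

\begin{lemma}\label{residue}
Let $\theta$ be a closed rational $1$-form. Suppose that for every irreducible
curve $E$, with local equation $\epsilon$, there is a constant $\rho_E\in k$
such that $\theta-\rho_E\,d\epsilon/\epsilon$ is regular along $E$. Then
$\sum\rho_E\,c_1(E)=0$ in $H^2_{\rm dR}(X)$.
\end{lemma}

\begin{proof}
Only finitely many $\rho_E$ are non-zero. Choose an open cover $\{U_i\}$ on
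which the corresponding curves have equations $\epsilon_{E,i}$. The forms
$\sum_E\rho_E\,d\log\epsilon_{E,i}-\theta$ are closed and regular on $U_i$.
Their \v Cech coboundary is the cocycle representing $\sum\rho_E\,c_1(E)$.
\end{proof}

\section{Double Covers of the Quadric}

In this section and the next $p$ is odd. Our surfaces are double covers of a
ruled surface whose branch curve contains a purely inseparable multisection
and a section. Covers of this kind go back to Raynaud \cite{R}; for
unirational double covers of rational ruled surfaces see also \cite{L-S}. We
add fibres to the branch curve and choose the degrees so that Corollary
\ref{test} applies.

Let $\ell\geq 1$ and put
$$
g=(p-1)/2,\qquad m=\ell(g+1),\qquad r=\ell(g-1).
$$
Then we have
\begin{equation}\label{numbers}
m+r=2\ell g,\qquad m+pr=2\ell g^2 .
\end{equation}
Choose $\tau_1,\ldots,\tau_m\in k$ and polynomials $u,v\in k[t]$, with $v$
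monic of degree $r$ and $\deg u<r$. For $p=3$ this means $v=1$ and $u=0$. We
put $t_j=\tau_j^p$ and
$$
h=\prod_{j=1}^m(t-t_j),\qquad D=v^p-t\,u^p,\qquad R=uz-v .
$$

\begin{definition}\label{admissible}
The data $(\tau_j,u,v)$ are {\sl admissible} if
\begin{enumerate}
\item[i)] no non-zero polynomial $A(t,z)$ with $\deg_tA\leq\ell-1$ and
$\deg_zA\leq g$ vanishes at all the points $(t_j,\tau_j)$;
\item[ii)] $u$ and $v$ are coprime, and $h$ and $D$ are coprime.
\end{enumerate}
\end{definition}

The polynomials in i) form a space of dimension $m$. Since $g<p$, the
substitution $(t,z)=(\tau^p,\tau)$ takes its monomials to distinct powers of
$\tau$. So i) is the non-vanishing of an $m\times m$ determinant which is a
non-zero polynomial in the $\tau_j$. It forces the $\tau_j$ to be distinct.
Condition ii) is empty for $p=3$, and otherwise holds for $u=1$ and general
$v$. Hence the admissible data form a dense open subset of an affine space of
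dimension $m+2r$.

From now on the data are admissible. The polynomial $D$ is monic of degree
$pr$, and it is separable because $D'=-u^p$. We call its zeros
$t_{m+1},\ldots,t_{m+pr}$. For all $j$ we write $\tau_j=t_j^{1/p}$ and
$P_j=(t_j,\tau_j)$. Let $X$ be the minimal resolution of the double cover of
$Q=\PP^1_t\times\PP^1_z$ given by
\begin{equation}\label{equation}
y^2=h(t)\,(z^p-t)\,\bigl(u(t)z-v(t)\bigr),
\end{equation}
and let $\pi:X\to Q$ be the natural map. We identify the sections of
$O_Q(b,c)$ with the polynomials of degree $\leq b$ in $t$ and $\leq c$ in $z$.

The branch curve consists of the curve $\Gamma$ given by $t=z^p$, the graph
$\Sigma$ of $z=v/u$, and the vertical lines $V_1,\ldots,V_m,V_\infty$ over
$t_1,\ldots,t_m,\infty$. Here $\Sigma$ is the divisor of $R$ as a section of
$O_Q(r,1)$; for $p=3$ it is the line $z=\infty$. By (\ref{numbers}) the branch
curve belongs to $|L^{\otimes 2}|$ with $L=O_Q(\ell g+1,g+1)$.

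\begin{lemma}\label{singular}
The singular points of the double cover are $m$ points of type $A_{2p-1}$,
one of type $D_{2p+2}$ and $m+pr$ of type $A_1$. We have
$K_X=\pi^*O_Q(\ell g-1,g-1)$ and
$$
H^1(X,O_X)=0,\qquad p_g=\ell g^2,\qquad K_X^2=4(\ell g-1)(g-1).
$$
\end{lemma}

\begin{proof}
We use the canonical resolution of a double cover, cf.\ \cite[III.7]{BHPV},
which works in any odd characteristic. The curves $\Gamma$ and $\Sigma$ have
intersection number $1+pr$. They meet at $(\infty,\infty)$ and at the $pr$
points $P_j$ with $j>m$, hence transversally. These $pr$ points and the $m$
points $\Sigma\cap V_j$ are nodes of the branch curve and give the points of
type $A_1$.

At $P_j$ with $j\leq m$ put $s=t-t_j$ and $x=z-\tau_j$. The branch curve is
$s(s-x^p)=0$. After $p$ blow-ups its branches are separated and we have a
chain of exceptional curves $Z_1,\ldots,Z_p$, with
\begin{equation}\label{orders}
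{\rm ord}_{Z_i}(x)=1,\qquad {\rm ord}_{Z_i}(s)={\rm ord}_{Z_i}(s-x^p)=i .
\end{equation}
No $Z_i$ lies in the branch locus and only $Z_p$ meets it. So on $X$ we find a
chain $E_1^+,\ldots,E_{p-1}^+,E_p,E_{p-1}^-,\ldots,E_1^-$ of $(-2)$-curves.

At $(\infty,\infty)$ put $s=1/t$ and $x=1/z$. The branch curve consists of
$s(s-x^p)=0$ and the transversal branch $\Sigma$. We make the same $p$
blow-ups. Now every $Z_i$ lies in the branch locus, which has $p+2$ nodes on
$\bigcup Z_i$. Blowing these up gives a configuration $D_{2p+2}$ on $X$.

The branch curve has no other singular points. As all singularities are
rational double points we have $K_X=\pi^*(K_Q\otimes L)$ and
$R\pi_*O_X=O_Q\oplus L^{-1}$, and the invariants follow.
\end{proof}

\begin{proposition}\label{noforms}
We have $H^0(X,\Omega^1_X)=0$.
\end{proposition}

\begin{proof}
Let $\theta$ be a regular $1$-form. The fibre of $X$ over a general point
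$t=\tau^p$ is a rational curve, since (\ref{equation}) can be written as
\begin{equation}\label{conic}
\bigl(y/(z-\tau)^g\bigr)^2=h\,(z-\tau)\,R .
\end{equation}
So $\theta$ pulls back to zero on the normalization of the general fibre. As
$dz$ does not, we have $\theta=U\,dt/y$ for a rational function $U$.

The form $dz$ is a section of $\Omega^1_Q(0,2)$, and
$\theta\wedge dz=U\,dt\wedge dz/y$. Therefore $U$ is a section of
$\pi^*O_Q(\ell g-1,g+1)$. The direct image of this sheaf is
$O_Q(\ell g-1,g+1)\oplus O_Q(-2,0)$, so $U$ is a section of
$O_Q(\ell g-1,g+1)$. Along the curve over $\Sigma$ the section $y$ of
$\pi^*L$ vanishes and $dt$ does not. Hence $U$ vanishes on $\Sigma$, that is,
$$
U=R\,A,\qquad \deg_tA\leq \ell g-1-r=\ell-1,\qquad \deg_zA\leq g .
$$

Let $j\leq m$ and let $E$ be an exceptional curve over $P_j$. The form
$dt\wedge dz/y$ generates $K_X$ near $E$. Lemma \ref{wedge} with
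$\xi=z-\tau_j$ shows that $U/(z-\tau_j)$ is regular along $E$, so $U(P_j)=0$.
But $R(P_j)^p=-D(t_j)\neq 0$. Thus $A$ vanishes at $P_1,\ldots,P_m$, and
$A=0$ by Definition \ref{admissible}.
\end{proof}

\begin{theorem}\label{odd}
Let $p$ be odd. For all admissible data the surface $X$ is of Mazur-Ogus type
and satisfies
$$
a(X)=2,\qquad p_g(X)=\ell(p-1)^2/4 .
$$
It is minimal and unirational. It is of general type if $p\geq 5$, and of
Kodaira dimension $1$ if $p=3$ and $\ell\geq 2$.
\end{theorem}

\begin{proof}
Minimality and the Kodaira dimension are read off from $K_X$. The conic
(\ref{conic}) has a point over $k(\tau)$, so $X$ is unirational. By Lemmas
\ref{MO} and \ref{singular} and Proposition \ref{noforms} the surface is of
Mazur-Ogus type with
$$
b_2=12(1+\ell g^2)-4(\ell g-1)(g-1)-2=4\ell gp+2p+4 .
$$

It remains to find the lattice required in Corollary \ref{test}. Let $j>m$.
For $t=t_j$ the right hand side of (\ref{equation}) is a non-zero multiple of
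$(z-\tau_j)^{p+1}$, hence a square. So the fibre of $X$ over $t_j$ is
$C_j^++C_j^-+E$, where $E$ is the $(-2)$-curve over the node $P_j$ and the two
curves $C_j^{\pm}$ map isomorphically to the line $t=t_j$. We have
$K_X\cdot C_j^{\pm}=g-1$, so $(C_j^{\pm})^2=-(g+1)$ by adjunction. Moreover
$(C_j^++C_j^-)^2=E^2=-2$. The class $e_j=C_j^+-C_j^-$ therefore satisfies
$$
e_j^2=-4(g+1)+2=-2p .
$$
The covering involution changes the sign of $e_j$, so $e_j$ is orthogonal to
$E$ and to $\pi^*{\rm Pic}(Q)$. It is also orthogonal to the curves in the
other fibres.

Thus $\pi^*{\rm Pic}(Q)$, the exceptional curves and the $e_j$ span an
orthogonal sum
\begin{equation}\label{N}
N=\begin{pmatrix}0&2\\2&0\end{pmatrix}\oplus D_{2p+2}\oplus A_1^{\,m+pr}
\oplus A_{2p-1}^{\,m}\oplus\langle-2p\rangle^{pr},
\end{equation}
with negative definite root lattices. By (\ref{numbers}) its rank is
$2p(m+r)+2p+4=b_2$. Up to sign the discriminants of the five kinds of summands
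are $4,4,2,2p,2p$. So the discriminant of $N$ has valuation $m+pr=2p_g$.
\end{proof}

\section{The Periods}

By Corollary \ref{test} we have $T=N\otimes\ZZ_p$ with $N$ as in (\ref{N}). We
defined classes $e_j$ for $m<j\leq 2p_g$. For $j\leq m$ we use the chain of
curves over $P_j$ and put
$$
e_j=\sum_{i=1}^{p-1}i\,(E_i^+-E_i^-).
$$
The classes $e_1,\ldots,e_{2p_g}$ are primitive vectors in different summands
of (\ref{N}), so they are linearly independent in $T/pT$.

\begin{proposition}\label{period}
There are constants $\lambda_j\in k^*$ such that
$$
P(X)=\Bigl\{\,\sum_{j=1}^{2p_g}\lambda_j\,c(t_j)\,e_j\ :\
c\in k[t],\ \deg c<p_g\Bigr\}.
$$
\end{proposition}

\begin{proof}
Both sides have dimension $p_g$, so it suffices to show that these sums vanish
in $H^2_{\rm dR}(X)$. Put $w=R^{g+1}/y$. From $R^p=u^p(z^p-t)-D$ we get
\begin{equation}\label{w}
w^2=\frac1h\Bigl(u^p-\frac{D}{z^p-t}\Bigr).
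\end{equation}
In particular $\partial w/\partial z=0$, so the form
$$
\theta=c\,w\,dt/D
$$
is closed. We determine its poles and apply Lemma \ref{residue}.

By (\ref{w}) the only horizontal pole of $w$ is the curve over $\Gamma$. It is
a simple pole and is cancelled by the zero of $dt=-d(z^p-t)$. So $\theta$ has
poles only in the fibres over the $t_j$ and over $\infty$. Near such a fibre
we write $\theta=\psi\,ds/s$ with $s=t-t_j$ or $s=1/t$. If $\psi$ is regular
and constant on a component of multiplicity $i$, the condition of Lemma
\ref{residue} holds there with residue $i\psi$. If $\psi$ is regular and $p$
divides $i$, it holds with residue $0$.

\smallskip
{\sl The fibre over $t_j$ with $j\leq m$.} With $x=z-\tau_j$ we have
$$
\psi^2=\frac{c^2}{D^2}\cdot\frac sh\cdot\Bigl(s\,u^p+D\,\frac{s}{s-x^p}\Bigr).
$$
The function $s/(s-x^p)$ vanishes on $V_j$ and at the node $\Sigma\cap V_j$,
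so there is no residue on the two curves over these. By (\ref{orders}) it is
regular along $E_p$, which has multiplicity $p$. At every point of
$Z_1\cup\ldots\cup Z_{p-1}$ it is regular with value $1$, because $x^p/s$
vanishes on these curves and its polar curve $V_j$ does not meet them. So
$\psi$ is constant on each of the two connected chains over
$Z_1\cup\ldots\cup Z_{p-1}$. The two values are opposite and equal
$\pm\lambda_jc(t_j)$, with $\lambda_j$ independent of $c$ and
$\lambda_j^2=1/(hD)'(t_j)$. As $E_i^{\pm}$ has multiplicity $i$, this fibre
contributes $\lambda_jc(t_j)e_j$.

\smallskip
{\sl The fibre over $t_j$ with $j>m$.} Again with $x=z-\tau_j$ we have
$$
\psi^2=\frac{c^2s^2}{hD^2}\Bigl(u^p+\frac{D}{s-x^p}\Bigr).
$$
On the curve over the node $P_j$ the last factor equals
$u(t_j)^p+D'(t_j)=0$. On $C_j^{\pm}$ it equals $u(t_j)^p=-D'(t_j)$, so there
$\psi=\pm\lambda_jc(t_j)$ with $\lambda_j^2=-1/(hD)'(t_j)$. This fibre also
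contributes $\lambda_jc(t_j)e_j$.

\smallskip
{\sl The fibre over $\infty$.} With $x=1/z$ we have
$$
\psi^2=\frac{t^2c^2}{hD}\Bigl(\frac{u^p}{D}-\frac{s\,x^p}{s-x^p}\Bigr).
$$
The first factor is regular at $t=\infty$ because $\deg(hD)=2p_g$, and $u^p/D$
vanishes there. The function $sx^p/(s-x^p)$ vanishes on $V_\infty$, has order
$p$ on each $Z_i$ by (\ref{orders}), and its only pole is a simple one along
$\Gamma$. It therefore also vanishes on the curves obtained by blowing up the
$p+2$ nodes in the proof of Lemma \ref{singular}. Hence $\psi$ vanishes on
every component of this fibre, which contributes nothing.
\end{proof}

In the language of coding theory the period is a generalized Reed-Solomon
code, and it is classical that such a code remembers its evaluation points up
to a projective transformation. We use this to prove a Torelli theorem up to
finite ambiguity.

Let $\ell\geq 2$, so that $m\geq 4$ and $p_g\geq 2$. Fix values
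$\tau_1,\tau_2,\tau_3$ that occur in some admissible data, and let $S$ be the
variety of all admissible data with these three values.

\begin{theorem}\label{moduli}
The variety $S$ is irreducible of dimension $\ell(3p-5)/2-3$. Each isomorphism
class of $F$-crystals occurs as $H^2_{\rm cris}(X_s/W)$ for at most finitely
many $s\in S$. In particular, each isomorphism class of surfaces occurs only
finitely often among the $X_s$.
\end{theorem}

\begin{proof}
The variety $S$ is a non-empty open subset of an affine space of dimension
$m-3+2r=\ell(3g-1)-3$. For $s\in S$ let
$$
C_s=\{\,(\lambda_jc(t_j))_j:\deg c<p_g\,\}\subset k^{2p_g}.
$$
By Proposition \ref{period} this is the inverse image of $P(X_s)$ under the
$k$-linear extension of a map $\FF_p^{2p_g}\to T/pT$. For a given $F$-crystal
there are only finitely many such maps, hence only finitely many possibilities
for $C_s$. So it suffices to show that $C_s$ determines $s$.

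Given four indices, choose $p_g-2$ further ones; this is possible since
$p_g\geq 2$. The vectors of $C_s$ that vanish at the further indices form a
plane, corresponding to the polynomials $c=c_0c_1$ with $c_0$ fixed and
$\deg c_1\leq 1$. The four given coordinates cut out four lines in this plane,
namely those with $c_1$ a multiple of $t-t_j$. Their cross ratio is that of
the four points $t_j$. Since $t_1,t_2,t_3$ are fixed, $C_s$ determines all the
$t_j$, and hence the $\tau_j$ and $D$. Finally $u^p=-D'$ and $v^p=D+tu^p$.
\end{proof}

Resolving the geometric generic double cover and spreading out, we see that
the $X_s$ are the fibres of a smooth projective family over a finite cover of
a dense open subset of $S$. This family consists of non-trivial deformations
with constant $a$-number $2$.

\section{Characteristic Two}

For $p=2$ we use quasi-elliptic surfaces, given by equations of the type used
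for K3 surfaces by Rudakov and Shafarevich \cite{R-S}. Let $\ell\geq 2$. Let
$b_1,b_2\in k[t]$ be monic of degrees $\ell$ and $\ell+1$, with $b_1b_2$
separable, and put $b=b_1b_2^2$. Let $X$ be the minimal resolution of the
Weierstrass surface over $\PP^1$ given by
$$
y^2=x^3+t\,b(t)^2 .
$$

\begin{theorem}\label{two}
Let $p=2$. The surface $X$ is minimal, of Kodaira dimension $1$ and of
Mazur-Ogus type, with $a(X)=2$ and $p_g(X)=\ell$. If we fix three of the zeros
of $b_1b_2$ we obtain a family of dimension $2\ell-2$ in which each
isomorphism class occurs only finitely often.
\end{theorem}

\begin{proof}
Put $\chi=\ell+1$. The polynomial $tb^2$ has degree $6\chi-1$. Over $t=\infty$
we use the coordinates $x/t^{2\chi}$ and $y/t^{3\chi}$, and there the
Weierstrass surface is smooth. Its singular points are given by $x=y=b=0$. At
a zero $t_0=\tau^2$ of $b$ put $y_1=y+\tau b$. Then
$y_1^2=x^3+(t-t_0)b^2$. For a suitable parameter $s$ of $k[[t-t_0]]$ this reads
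$$
y_1^2=x^3+s^3\quad\hbox{if }b_1(t_0)=0,\qquad
y_1^2=x^3+s^5\quad\hbox{if }b_2(t_0)=0 .
$$
These are the rational double points $D_4^0$ and $E_8^0$ of \cite{A2}. So the
usual formulas for Weierstrass surfaces hold: $K_X$ is the pull-back of
$O_{\PP^1}(\ell-1)$, we have $H^1(X,O_X)=0$ and $p_g=\ell$, and
$dt\wedge dy/x^2$ generates $K_X$ for $t\neq\infty$.

We claim that over each singular point there is an exceptional curve $E$ on
$X$ along which $(s,x,y_1)$ have the orders
\begin{equation}\label{weights}
(2,2,3),\qquad\hbox{respectively}\qquad(6,10,15),
\end{equation}
with $x/s$ non-constant on $E$ in the first case. Indeed, the blow-up with
these weights has the following \'etale charts at a general point of its
exceptional curve $\epsilon=0$:
$$
(s,x,y_1)=(\epsilon^2\alpha,\epsilon^2\beta,\epsilon^3)
\quad\hbox{with }\alpha^3+\beta^3=1,
$$
$$
(s,x,y_1)=(\epsilon^6\alpha,\epsilon^{10}\beta,\epsilon^{15})
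\quad\hbox{with }\alpha^5+\beta^3=1 .
$$
In both cases $ds\wedge dy_1/x^2=d\alpha\wedge d\epsilon/\beta^2$. So this
curve has discrepancy $0$ and appears on the minimal resolution.

Let $\theta$ be a regular $1$-form. The general fibre is rational, so as in
Proposition \ref{noforms} we have $\theta=U\,dt/x^2$ with $U$ a rational
function. On the affine part of the generic fibre $dt/x^2=dx/b^2$ has no zeros,
and along the zero section it vanishes to order $4$. Hence
$U=h_0+h_1x+h_2y+h_3x^2$ with $h_i\in k(t)$. Regularity along the fibres of
the Weierstrass surface, including the one over $\infty$, shows that the $h_i$
are polynomials with
$$
\deg h_0\leq 4\ell+2,\qquad \deg h_1\leq 2\ell,\qquad
\deg h_2\leq\ell-1,\qquad h_3=0 .
$$
At a zero $t_0=\tau^2$ of $b$ we write $U=(h_0+\tau bh_2)+h_1x+h_2y_1$. Lemma
\ref{wedge} with $\xi=y_1$ gives ${\rm ord}_E\,U\geq{\rm ord}_E\,y_1$. By
(\ref{weights}) this means that $h_1(t_0)=0$ and that $h_0+\tau bh_2$ vanishes
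at $t_0$ to order at least $2$, respectively $3$, that is, to higher order
than $b$.

There are $2\ell+1$ such points $t_0$, so $h_1=0$. Moreover $h_0=bh_4$ with
$\deg h_4\leq\ell$, since $\deg b=3\ell+2$, and
$h_4(\tau^2)+\tau h_2(\tau^2)=0$ for $2\ell+1$ values of $\tau$. This is a
polynomial of degree at most $2\ell$ in $\tau$, so it vanishes identically.
Separating even and odd powers gives $h_2=h_4=0$. We have shown that
$H^0(X,\Omega_X^1)=0$.

By Lemma \ref{MO} the second Betti number is $12\ell+10$. The zero section, a
fibre and the exceptional curves span the orthogonal sum of a unimodular plane
and $D_4^{\,\ell}\oplus E_8^{\,\ell+1}$. This lattice has rank $12\ell+10$ and
discriminant $\pm2^{2\ell}$. So $a(X)=2$ by Corollary \ref{test}.

The fibration is defined by $|K_X|$, and its reducible fibres lie exactly over
the zeros of $b_1b_2$. Thus $X$ determines these $2\ell+1$ points up to a
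projective transformation, which proves the last assertion.
\end{proof}

\section{Varieties of Higher Dimension}

\begin{theorem}\label{higher}
Let $p$ be any prime, and let $n\geq 2$ and $d\geq 1$. There is a smooth
projective family of $n$-dimensional varieties $Y$ over an irreducible base of
dimension at least $d$, in which each isomorphism class occurs only finitely
often, and whose members have nef canonical class, degenerate Hodge-to-de Rham
spectral sequence, and
$$
a(Y)=n,\qquad p_g(Y)\geq d .
$$
For $p\geq 5$ the members can be taken to be of general type.
\end{theorem}

\begin{proof}
For $n=2$ take $\ell$ large in Theorems \ref{odd} and \ref{moduli}, or in
Theorem \ref{two}, and spread out the resolution as above. For $n>2$ let $C$
be the Hermitian curve $y^p+y=x^{p+1}$. It has genus $p(p-1)/2$ and Frobenius
vanishes on $H^1(C,O_C)$, cf.\ \cite{E}. Put $Y=X\times C^{n-2}$. By the
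K\"unneth formula the spectral sequence degenerates and
$$
H^n(Y,O_Y)=H^2(X,O_X)\otimes H^1(C,O_C)^{\otimes(n-2)} .
$$
Frobenius maps this space into
$$
H^0(X,\Omega_X^2)\otimes H^0(C,\Omega_C^1)^{\otimes(n-2)}=F^n,
$$
so $a(Y)=n$. Since $H^1(X,O_X)=0$, the surface $X$ is recovered from $Y$ as a
fibre of the Albanese map.
\end{proof}

\section{Relation with Results of Ogus}

Let $p$ be odd and let $X$ be a surface of Mazur-Ogus type with $a(X)=2$. From
$pH\subset T\otimes W$ we get $pT^{\vee}\subset T$. So $T^{\vee}/T$ is a
non-degenerate quadratic space of dimension $2p_g$ over $\FF_p$, and
$P(X)\cong H/M$ is a maximal isotropic subspace of $(T^{\vee}/T)\otimes k$.
For $p_g=1$ there are just two such subspaces. This is why the crystals with
Artin invariant $1$ in \cite{Og1} have no moduli. For $p_g\geq 2$ the maximal
isotropic subspaces form a variety of dimension $p_g(p_g-1)/2$, and
Proposition \ref{period} shows that periods of surfaces do move in it.

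There is a similar contrast with Calabi-Yau varieties. In a family the
subbundle $G_0$ is horizontal for the Gauss-Manin connection \cite{Ka}. If the
base is smooth and all fibres have $a=n$, then $F^n$ is horizontal too, so the
Kodaira-Spencer classes annihilate $H^0(X,\Omega_X^n)$. When $K_X$ is trivial
this forces these classes to vanish, in agreement with the analysis of the
Hasse locus in \cite{Og2}. In the families of Theorem \ref{moduli} the
infinitesimal variation of the Hodge filtration vanishes for the same reason,
and yet the crystal determines the surface up to finitely many possibilities.

All varieties constructed here are uniruled, and the cusps on the fibres are
essential for the construction. We therefore leave open the following.

\begin{question}
Fix $p$ and $n$. Is $p_g(X)$ bounded for the $n$-dimensional varieties with
$a(X)=n$ that are not uniruled?
\end{question}

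\end{document}
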